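\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Zero-Order Extremal Potentials]{Planar Domains with Nonharmonic Zero-Order Extremal Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C$ be a bounded domain and $z\in\Omega$. Exactly one subharmonic function $\varphi$ with $\int_\Omega e^\varphi\le1$ maximizes $\varphi(z)$, and it governs the $p$-Bergman kernel as $p\to0$. Chen and Yang left open whether this function is always harmonic on $\Omega$. We show that it is not: for every $n\ge3$ there is an explicit $n$-connected counterexample with real-analytic boundary. The bound on the connectivity is sharp, since the extremal function is harmonic for every $z$ when $\Omega$ is simply or doubly connected. As an application, we show that on our examples every $p$-minimizer has at least $c/p$ zeros in a fixed compact set when $p$ is small.
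\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\Omega\subset\C$ be a bounded domain, and write $dA$ for area measure. For $p>0$, the $p$-Bergman kernel of $\Omega$ is
\[
K_p(z)=\sup\left\{|f(z)|^p: f\in\OO(\Omega),\ \int_\Omega|f|^p\,dA\le1\right\}.
\]
A function $f\in\OO(\Omega)$ with $f(z)=1$ and $\int_\Omega|f|^p\,dA=1/K_p(z)$ is called a \emph{$p$-minimizer} at $z$. Replacing $p\log|f|$ by an arbitrary subharmonic function leads to the \emph{zero-order Bergman kernel}
\begin{equation}\label{eq:K0}
K_0(z)=\sup\left\{e^{\varphi(z)}:\varphi\text{ subharmonic on }\Omega,\ \int_\Omega e^\varphi\,dA\le1\right\}.
\end{equation}

Extremal problems of this kind first appeared on compact manifolds, in Tsuji's construction of the supercanonical metric \cite{Tsuji} and in the work of Berman--Demailly \cite{BD}. Chen--Zhang \cite{CZ} studied the kernels $K_p$ on bounded domains, and Chen--Yang \cite{CY} recently treated the limit $p\to0$. We use the following two results from \cite[Theorems 1.2, 3.2 and Section 4]{CY}, stated here for bounded planar domains.
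\begin{itemize}
\item The function $K_0$ in \eqref{eq:K0} is positive and continuous, and $K_p\to K_0$ locally uniformly as $p\to0$.
\item For each $z$, the supremum in \eqref{eq:K0} is attained by a unique function $M_z=M_z^\Omega$, and $\int_\Omega e^{M_z}\,dA=1$.
\end{itemize}
The function $M_z$, written $M_{0,z}$ in \cite{CY}, is the \emph{zero-order maximizing potential}.

Chen--Yang proved that on a bounded pseudoconvex domain the maximizing potential is pluriharmonic near $z$ \cite[Theorem 1.5]{CY}. This is a main step in their $C^{1,1}$ regularity theorem for $K_0$. They showed that global pluriharmonicity can fail in $\C^2$, and left the planar case open: \emph{is $M_z$ harmonic on all of $\Omega$ for every bounded domain $\Omega\subset\C$?}

The measure $\Delta M_z$ records the limiting distribution of the zeros of the $p$-minimizers, so this is a zero-order form of the Lu Qi-Keng problem. For the classical Bergman kernel, zeros occur already on annuli, by Skwarczy\'nski \cite{Sk} and Rosenthal \cite{Ro}. Suita--Yamada \cite{SY} found them on every multiply connected finite bordered Riemann surface. These results do not decide the zero-order question. A harmonic competitor in \eqref{eq:K0} may have any real flux around each hole, and this freedom can remove the zeros.

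\subsection{Main Results}
We answer the question in the negative and find the exact connectivity at which harmonicity first fails.

\begin{theorem}\label{th:counter}
Let $n\ge3$ be an integer, let $1/3\le a<1$, and set
\[
\Omega_{n,a}=\left\{w\in\C: a|w|^n<|w^n-(w-1)^n|\right\}.
\]
Then $\Omega_{n,a}$ is a bounded $n$-connected domain with smooth real-analytic boundary. For every $z$ in a neighborhood of $0$, the potential $M_z$ is not harmonic on $\Omega_{n,a}$.
\end{theorem}

The domain $\Omega_{n,a}$ is a cyclic cover of the unit disk with two branch points. A harmonic maximizer would descend to a function with two prescribed logarithmic singularities, and would force a weighted Bergman kernel of the disk to be zero-free. We compute that kernel and locate its zero. For related kernel formulas, with weights that vanish at finitely many points, see MacGregor--Stessin \cite{MS}.

In contrast with the classical Lu Qi-Keng problem, no annulus is a counterexample.

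\begin{theorem}\label{th:double}
Let $\Omega\subset\C$ be a bounded simply or doubly connected domain. Then $M_z$ is harmonic on $\Omega$ for every $z\in\Omega$.
\end{theorem}

Here we construct $M_z$ from a quasi-periodic meromorphic function. The main task is to choose the flux so that the derivative of this function has no zeros on the annulus and a period vanishes at the same time. Both proofs use ideas from the theory of quadrature domains: the Schwarz function and the Schottky double \cite{AS,Gu}, and Sakai's use of a nonnegative potential to obtain submean inequalities \cite{Sa}.

Theorem \ref{th:double} yields formulas for $K_0$ on annuli and on the punctured disk; see Example \ref{ex:formula}. In Section \ref{sec:zeros} we apply both theorems to the zeros of $p$-minimizers.

\section{The Lemniscate Domains}

We begin with three elementary properties of the maximizing potential.

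\begin{lemma}\label{lem:basic}
Let $\Omega\subset\C$ be a bounded domain.
\begin{enumerate}
\item[(i)] If $T:\Omega'\to\Omega$ is a conformal map between bounded domains, then $M_z^{\Omega'}=M^\Omega_{T(z)}\circ T+\log|T'|^2$.
\item[(ii)] Let $z\in\Omega_1\subset\Omega_2\subset\cdots$ be domains with union $\Omega$. Suppose that $\varphi_j$ is subharmonic on $\Omega_j$, that $\int_{\Omega_j}e^{\varphi_j}\,dA\le1$, and that $\liminf\varphi_j(z)\ge M_z^\Omega(z)$. Then $\varphi_j\to M_z^\Omega$ in $L^1_{\rm loc}(\Omega)$.
\item[(iii)] The set of $z$ for which $M_z$ is harmonic on $\Omega$ is closed in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the change of variables formula and uniqueness.

In (ii), the submean inequality for $e^{\varphi_j}$ bounds the $\varphi_j$ from above, locally uniformly. They do not tend to $-\infty$ at $z$. By \cite[Theorems 3.2.12 and 3.2.13]{Ho}, every subsequence has a further subsequence converging in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $\varphi$ with $\varphi(z)\ge M_z(z)$. Fatou's lemma gives $\int_\Omega e^\varphi\,dA\le1$, so $\varphi=M_z$.

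For (iii), let $z_j\to z$ with each $M_{z_j}$ harmonic. These functions are locally uniformly bounded above, and $M_{z_j}(z_j)\to\log K_0(z)$. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function $h$ with $h(z)=\log K_0(z)$. Fatou's lemma and uniqueness give $h=M_z$.
\end{proof}

\subsection{A Weighted Kernel on the Disk}
Fix $0<a<1$ and $0<\beta<1$. On the unit disk $\D$, consider the weight
\[
\omega(t)=|t|^{-2\beta}|t-a|^{-2\beta}.
\]
Let $H$ be the Hilbert space of holomorphic functions in $L^2(\D,\omega\,dA)$. The weight is integrable, bounded below, and bounded above near $\partial\D$. Thus $H$ is the usual Bergman space with an equivalent norm, and polynomials are dense in $H$.

For $a<s<1/a$, put $W(s)=s^{-\beta}(s-a)^{-\beta}(1-as)^{\beta-1}$. This function is positive and integrable, so there is a unique $c\in(a,1/a)$ with
\begin{equation}\label{eq:c}
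\int_a^{1/a}(c-s)W(s)\,ds=0.
\end{equation}

\begin{proposition}\label{prop:kernel}
The orthogonal complement of $\{h\in H:h(0)=0\}$ is spanned by
\[
k(t)=(c-t)(1-at)^{\beta-1}.
\]
\end{proposition}

\begin{proof}
The principal branch of $k$ is holomorphic on $\C\setminus[1/a,\infty)$. On $\C\setminus[0,\infty)$, choose a branch $\lambda$ of $t^{-\beta}(t-a)^{-\beta}$ and a primitive $Z$ of $k\lambda$. Set
\[
V(t)=\lambda(t)\,\overline{\bigl(Z(t)-Z(1/\bar t\,)\bigr)},
\qquad t\in\overline\D\setminus[0,1].
\]
Since $\overline{Z(1/\bar t\,)}$ is holomorphic in $t$, we have
\begin{equation}\label{eq:V}
\frac{\partial V}{\partial\bar t}=\bar k\,\omega,
\qquad V=0\ \text{ for }|t|=1.
\end{equation}

We claim that $V$ extends smoothly to $\overline\D\setminus\{0,a\}$. The points $t$ and $1/\bar t$ lie on the same ray. Hence, on each of the half-planes $\pm\im t>0$, the function $V$ does not depend on the branch $\lambda$ or on the primitive $Z$.

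To cross $(a,1]$, choose $\lambda$ and $Z$ on the simply connected domain $\C\setminus((-\infty,a]\cup[1/a,\infty))$. To cross $(0,a)$, choose a branch of $\lambda$ near that interval. Up to a unimodular constant,
\[
k(s)\lambda(s)=\frac{s^{-\beta}(c-s)}{1-as}\left(\frac{a-s}{1-as}\right)^{-\beta}.
\]
The right side is single-valued on $G=\{\re s>0\}\setminus[a,1/a]$. Its boundary values on either side of the slit are constant multiples of $(c-s)W(s)$, and its singularities at the endpoints have order less than one. By \eqref{eq:c}, its period around the slit is zero. It therefore has a primitive on $G$, which gives one smooth formula for $V$ on both sides of $(0,a)$. This proves the claim.

Integrating $k\lambda$ along the ray from $1/\bar t$ to $t$, we obtain
\begin{align*}
|V(t)|&\le|\lambda(t)|\int_{|t|}^{1/|t|}(c+s)s^{-\beta}|s-a|^{-\beta}|1-as|^{\beta-1}\,ds\\
&\le C|t|^{-1}|t-a|^{-\beta}.
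\end{align*}
Let $h$ be a polynomial with $h(0)=0$. The integrals of $hV\,dt$ over small circles about $0$ and $a$ tend to zero with the radius. Stokes' theorem and \eqref{eq:V} now give $\int_\D h\bar k\,\omega\,dA=0$. Such polynomials are dense in $\{h\in H:h(0)=0\}$, which has codimension one.
\end{proof}

\begin{lemma}\label{lem:zero}
If $a\ge1/3$ and $\beta\ge2/3$, then $c<1$. In particular, $k$ has a zero in $\D$.
\end{lemma}

\begin{proof}
Put $B(s)=(s-a)/(1-as)$. A direct calculation gives
\[
s^{-3}W(1/s)=s^{2\beta-2}B(s)^{2\beta-1}W(s).
\]
Substituting $1/s$ for $s$ on $(a,1)$, we find
\[
\int_a^{1/a}(s-1)W(s)\,ds
=\int_1^{1/a}(s-1)W(s)\left(1-s^{2\beta-2}B(s)^{2\beta-1}\right)ds.
\]
For $1<s<1/a$,
\[
B(s)-s^2=\frac{(s-1)\bigl(a(s^2+s+1)-s\bigr)}{1-as}>0.
\]
Hence $s^{2\beta-2}B(s)^{2\beta-1}>s^{6\beta-4}\ge1$, and the integral is negative. By \eqref{eq:c}, it equals $(c-1)\int_a^{1/a}W(s)\,ds$.
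\end{proof}

\subsection{Proof of Theorem \ref{th:counter}}
\begin{proof}
Write $\Omega=\Omega_{n,a}$ and $\eta=(w-1)/w$. In the coordinate $\eta$, the set $\Omega$ is the complement in the Riemann sphere of $\{|1-\eta^n|\le a\}$. Since $a<1$, the removed set consists of $n$ disjoint closed Jordan regions with smooth real-analytic boundaries. The point $w=\infty$ corresponds to $\eta=1$, which is interior to one of them. This proves the geometric assertions.

The map
\[
Q:\Omega\to\D,\qquad Q=\frac{a}{1-\eta^n},
\]
is proper of degree $n$. Its only critical points are $w=0$ and $w=1$. Both have local degree $n$, and $Q(0)=0$, $Q(1)=a$. The fibers of $Q$ are the orbits of the automorphism $T$ given by $\eta\mapsto e^{2\pi i/n}\eta$, which fixes $w=0$.

Suppose that the maximizing potential $M$ at the point $0$ is harmonic. By Lemma \ref{lem:basic}(i), $M\circ T+\log|T'|^2=M$. Therefore
\[
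M=m\circ Q+\log|Q'|^2
\]
for a harmonic function $m$ on $\D\setminus\{0,a\}$. Set $\beta=1-1/n\ge2/3$. Near $w=0$ we have $|Q'|\asymp|Q|^\beta$, and near $w=1$ we have $|Q'|\asymp|Q-a|^\beta$. Thus $m-\log\omega$ is bounded near $0$ and $a$, and extends harmonically to $\D$. It follows that
\[
e^m=|g|^2\omega
\]
for a zero-free function $g\in\OO(\D)$, and $n\|g\|_H^2=\int_\Omega e^M\,dA=1$.

For any nonzero $h\in H$, the function $\varphi=M+\log|(h/g)\circ Q|^2$ is subharmonic on $\Omega$, and $\int_\Omega e^\varphi\,dA=n\|h\|_H^2$. The extremal property of $M$ gives
\[
\frac{|h(0)|^2}{\|h\|_H^2}\le\frac{|g(0)|^2}{\|g\|_H^2}.
\]
So $g$ is orthogonal to all functions in $H$ that vanish at $0$. By Proposition \ref{prop:kernel}, $g$ is a multiple of $k$. By Lemma \ref{lem:zero}, $g$ then vanishes in $\D$, a contradiction.

Hence $M$ is not harmonic. Lemma \ref{lem:basic}(iii) gives the same conclusion for all $z$ near $0$.
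\end{proof}

\section{Doubly Connected Domains}

To recognize a harmonic function as the maximizer, we use the following criterion.

\begin{lemma}\label{lem:criterion}
Let $\Omega$ be an annulus and $z\in\Omega$. Let $h$ be a bounded harmonic function with $\int_\Omega e^h\,dA=1$. Suppose that $u\ge0$ is integrable on $\Omega$ and smooth on $\overline\Omega\setminus\{z\}$, and that
\[
\Delta u=e^h-\delta_z\ \text{ in }\Omega,
\qquad u=|\nabla u|=0\ \text{ on }\partial\Omega.
\]
Then $h=M_z$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a competitor in \eqref{eq:K0}. The function $v=e^{\varphi-h}$ is subharmonic and integrable. Let $d$ be the distance to $\partial\Omega$. Choose smooth cutoffs $0\le\chi_\varepsilon\le1$, equal to $0$ where $d\le\varepsilon$ and to $1$ where $d\ge2\varepsilon$, whose derivatives of order $j=1,2$ are $O(\varepsilon^{-j})$.

Integrate the Laplacians of the standard regularizations of $v$ against $\chi_\varepsilon u\ge0$, and pass to the limit. For small $\varepsilon$ this gives
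\[
v(z)\le\int_\Omega v\,\bigl(\chi_\varepsilon e^h+2\nabla\chi_\varepsilon\cdot\nabla u+u\Delta\chi_\varepsilon\bigr)\,dA.
\]
Near the boundary, $u=O(d^2)$ and $\nabla u=O(d)$. The last two terms in parentheses are therefore uniformly bounded, and they are supported in $\{d\le2\varepsilon\}$. Letting $\varepsilon\to0$, we get $v(z)\le\int_\Omega e^\varphi\,dA\le1$. Thus $\varphi(z)\le h(z)$.
\end{proof}

\subsection{The Quasi-Periodic Functions}
Fix $L>0$, and put $\Lambda=L\Z+2\pi i\Z$ and $\xi_j=2\pi j/L$. For $|\alpha|\le1/2$ and $|\im s|<\pi$, define
\begin{equation}\label{eq:Phi}
\Phi_\alpha(s)=\frac\pi L\sum_{j\in\Z}\frac{e^{i\xi_js}}{\sin\pi(\alpha-i\xi_j)},
\end{equation}
omitting the term $j=0$ when $\alpha=0$. This function is $L$-periodic and real on $\R$. Its derivatives in $s$ depend continuously on $\alpha\in[-1/2,1/2]$.

For $0<\alpha\le1/2$, comparison of Fourier coefficients shows that
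\[
\Phi_\alpha(s)=\sum_{m\in\Z}\frac{e^{\alpha(s+mL)}}{1+e^{s+mL}},
\qquad
\Phi_{-\alpha}(s)=-\sum_{m\in\Z}\frac{e^{(1-\alpha)(s+mL)}}{1+e^{s+mL}}.
\]
In the same way,
\[
\Phi_0'(s)=\frac1L-\sum_{m\in\Z}\frac{e^{s+mL}}{(1+e^{s+mL})^2}.
\]
Consequently $\Phi_\alpha$ extends meromorphically to $\C$, with simple poles exactly at $\pi i+\Lambda$. If $\alpha\ne0$, it has no real zeros. Moreover,
\begin{equation}\label{eq:quasi}
\Phi_\alpha(s+2\pi i)=
\begin{cases}
e^{2\pi i\alpha}\Phi_\alpha(s),&\alpha\ne0,\\
\Phi_0(s)+b,&\alpha=0.
\end{cases}
\end{equation}
The constant $b$ is purely imaginary because $\overline{\Phi_0(s)}=\Phi_0(\bar s)$.

\begin{lemma}\label{lem:Phi}
Let $\Phi=\Phi_\alpha$ with $|\alpha|\le1/2$.
\begin{enumerate}
\item[(i)] Modulo $\Lambda$, the function $\Phi'$ has exactly two zeros. Both are real and simple.
\item[(ii)] If $\sigma\in\R$ and $2\sigma\notin L\Z$, then
\[
D_\sigma(\tau)=\Phi(\sigma+\tau)-\Phi(\sigma-\tau)
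\]
has at most four zeros on $\R/L\Z$, counted with multiplicity.
\item[(iii)] If $|\alpha|<1/2$, then $\Phi'(0)<0$. The component $J_\alpha=(s_\alpha^-,s_\alpha^+)$ of $\{s\in\R:\Phi'(s)<0\}$ containing $0$ has length less than $L/2$, and its endpoints are continuous in $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\Phi''/\Phi'$ is elliptic, so $\Phi'$ has as many zeros as poles modulo $\Lambda$, namely two. The maximum and minimum of $\Phi$ on $\R/L\Z$ account for both.

(ii) The two terms of $D_\sigma$ have different poles, so $D_\sigma\not\equiv0$. For real $\tau$, put
\[
\ell(\tau)=\log\frac{\Phi(\sigma+\tau)}{\Phi(\sigma-\tau)}\quad(\alpha\ne0),
\qquad \ell(\tau)=D_\sigma(\tau)\quad(\alpha=0).
\]
Then $\ell$ is real, periodic and nonconstant. It has the same real zeros as $D_\sigma$, with the same multiplicities. If $\alpha\ne0$, then $\Phi$ has one zero and one pole modulo $\Lambda$, so $\Phi'/\Phi$ is elliptic of order two. If $\alpha=0$, then $\Phi'$ is elliptic of order two. In both cases $\ell'$ is elliptic of order at most four. Rolle's theorem on the circle $\R/L\Z$ proves (ii).

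(iii) By \eqref{eq:Phi},
\[
\Phi'(0)=-\frac{\pi\cos\pi\alpha}{L}\sum_{j\ne0}\frac{\xi_j\sinh\pi\xi_j}{|\sin\pi(\alpha-i\xi_j)|^2}<0.
\]
The endpoints of $J_\alpha$ are simple zeros by (i), so they vary continuously. The function $\Phi_0'$ is even, and
\[
\Phi_0'(L/4)=\frac{2\pi}L\sum_{j\ge1}(-1)^{j-1}\frac{\xi_{2j}}{\sinh\pi\xi_{2j}}>0,
\]
since $\xi/\sinh\pi\xi$ is strictly decreasing for $\xi>0$. Thus $J_0$ has length less than $L/2$.

Suppose that some $J_\alpha$ had length exactly $L/2$, and take $\sigma=s_\alpha^-\in(-L/2,0)$. The function $D_\sigma$ is odd about both $0$ and $L/2$, and its derivative would vanish at both points. It would then have at least six zeros, contrary to (ii). The length bound follows by continuity.
\end{proof}

We now choose the parameter $\alpha$.

\begin{proposition}\label{prop:alpha}
For every $\sigma\in(-L/2,0)$ there is $\alpha\in(-1/2,1/2)$ such that $\Phi_\alpha'>0$ on $[\sigma-L/2,\sigma]$ and
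\[
I(\alpha):=\int_0^{L/2}\bigl(\Phi_\alpha(\sigma+\tau)-\Phi_\alpha(\sigma-\tau)\bigr)\Phi_\alpha'(\sigma-\tau)\,d\tau=0.
\]
\end{proposition}

\begin{proof}
The function $I$ depends only on $\Phi_\alpha'$, so it is continuous.

The function $\Phi_{1/2}=-\Phi_{-1/2}$ is even and has positive Fourier coefficients. Its maximum is at $0$, and by Lemma \ref{lem:Phi}(i) its derivative is positive on $(-L/2,0)$ and negative on $(0,L/2)$. Recall that $J_\alpha\subset(-L/2,L/2)$, and that $\Phi_\alpha'<0$ exactly on $J_\alpha+L\Z$. Hence we can choose $\alpha_-$ near $-1/2$ and $\alpha_+$ near $1/2$ with
\[
\sigma\in J_{\alpha_-},\qquad \sigma+L/2\in J_{\alpha_+}.
\]

By the length bound, $s^+_{\alpha_-}<\sigma+L/2$. Let $\alpha_1$ be the first parameter after $\alpha_-$ with $s^+_{\alpha_1}=\sigma+L/2$. The length bound also gives $s^-_{\alpha_1}>\sigma$. Let $\alpha_0\in(\alpha_-,\alpha_1)$ be the last parameter before $\alpha_1$ with $s^-_{\alpha_0}=\sigma$.

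For $\alpha_0<\alpha<\alpha_1$ we have $\overline{J_\alpha}\subset(\sigma,\sigma+L/2)$, so $\Phi'_\alpha>0$ on $[\sigma-L/2,\sigma]$. At $\alpha_0$ the same holds except for a zero at $\sigma$. At $\alpha_1$ it holds except for a zero at $\sigma-L/2$.

Note that $D_\sigma'(0)=2\Phi_\alpha'(\sigma)$ and $D_\sigma'(L/2)=2\Phi_\alpha'(\sigma-L/2)$. At $\alpha_0$, therefore, $D_\sigma$ vanishes to order at least three at $0$, and has a simple zero with positive derivative at $L/2$. By Lemma \ref{lem:Phi}(ii) it has no other zeros. Thus $D_\sigma<0$ on $(0,L/2)$, and $I(\alpha_0)<0$.

At $\alpha_1$, the multiple zero is at $L/2$ and $D_\sigma'(0)>0$. Thus $D_\sigma>0$ on $(0,L/2)$, and $I(\alpha_1)>0$. So $I$ vanishes somewhere in $(\alpha_0,\alpha_1)$.
\end{proof}

\subsection{The Potential on an Annulus}
Let $\Omega=\{r<|w|<1\}$ with $0<r<1$. After a rotation, we may assume that $z\in(r,1)$. Put $L=2\log(1/r)$ and $\sigma=\log z$. The substitution $w=-e^x$ identifies $\Omega$ with the cylinder
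\[
\mathcal C=\{-L/2<\re x<0\}/2\pi i\Z,
\]
and $z$ corresponds to $x_0=\sigma+\pi i$. Take $\alpha$ from Proposition \ref{prop:alpha}, write $\Phi=\Phi_\alpha$, and set
\[
\zeta(x)=\Phi(\sigma+x),\qquad S(x)=\Phi(\sigma-x).
\]
The function $\zeta$ is holomorphic on the closed strip $-L/2\le\re x\le0$. By Lemma \ref{lem:Phi}(i) and Proposition \ref{prop:alpha}, $\zeta'$ has no zeros there. By \eqref{eq:quasi}, $\log|\zeta'|$ is a well-defined bounded harmonic function on $\mathcal C$.

\begin{proposition}\label{prop:annulus}
Let $A_0=\int_{\mathcal C}|\zeta'|^2\,dA$. Then
\[
e^{M_z(w)}\,dA(w)=A_0^{-1}|\zeta'(x)|^2\,dA(x).
\]
In particular, $M_z$ is harmonic on $\Omega$.
\end{proposition}

\begin{proof}
We construct the function required by Lemma \ref{lem:criterion}. By \eqref{eq:quasi},
\[
Y=(\bar\zeta-S)\zeta'
\]
is single-valued on $\overline{\mathcal C}$. On the two boundary lines, $\bar x=-x$ or $\bar x=-x-L$. So $S=\bar\zeta$ and $Y=0$ there.

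The only singularity of $Y$ comes from the simple pole of $S$ at $x_0$. If $R$ is the residue of $S\zeta'$ at $x_0$, then
\[
\frac{\partial Y}{\partial\bar x}=|\zeta'|^2-\pi R\,\delta_{x_0}.
\]
Integration over $\mathcal C$ gives $\pi R=A_0$. In particular, $R$ is real and positive.

The real form $Y\,dx+\bar Y\,d\bar x$ is therefore closed away from $x_0$. Its periods around $x_0$ and around the boundary circles vanish. Let $u$ be its primitive with $u=0$ on $\re x=0$. Then $\nabla u=0$ on $\partial\mathcal C$, and
\[
\Delta u=4\bigl(|\zeta'|^2-A_0\delta_{x_0}\bigr),
\qquad u(x)\to+\infty\ \text{ as }x\to x_0.
\]

Along the real segment of $\mathcal C$,
\begin{equation}\label{eq:segment}
\frac{d}{d\tau}u(-\tau)=2D_\sigma(\tau)\Phi'(\sigma-\tau),\qquad 0\le\tau\le L/2.
\end{equation}
Thus $u(-L/2)=2I(\alpha)=0$, and $u$ vanishes on both boundary circles. Since $D_\sigma$ is odd and vanishes at $0$ and $L/2$, Lemma \ref{lem:Phi}(ii) allows at most one zero in $(0,L/2)$. Also $D_\sigma'(0)>0$. By \eqref{eq:segment}, $u(-\tau)$ first increases and then decreases. Hence $u\ge0$ on the real segment.

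To prove that $u\ge0$ everywhere, it is enough to show that every critical point $x\in\mathcal C\setminus\{x_0\}$ lies on this segment. At such a point $S(x)=\overline{\zeta(x)}$. Define
\[
E=\zeta S\quad(\alpha\ne0),\qquad E=\zeta+S\quad(\alpha=0).
\]
Then $E(x)$ is real. The function $E$ is even, real on $\R$, and elliptic of order at most two. Since $\Phi(\sigma-L/2)<\Phi(\sigma)$, and these numbers have the same sign when $\alpha\ne0$, we have $E(0)\ne E(-L/2)$. So $E$ has order exactly two. From $E(\bar x)=E(x)$ we conclude that $\bar x\equiv\pm x$ modulo $\Lambda$. As $-L/2<\re x<0$, this forces $\im x\in\pi\Z$.

It remains to exclude $x=\tau+\pi i$ with $-L/2<\tau<0$ and $\tau\ne\sigma$. At such a point, the equation $S=\bar\zeta$ reads
\begin{equation}\label{eq:line}
\Phi(\sigma-\tau-\pi i)=\Phi(\sigma+\tau-\pi i).
\end{equation}
For real $s$, the number $e^{\pi i\alpha}\Phi'(s-\pi i)$ is real by \eqref{eq:quasi}. On $(-L,0)$ it is finite, and it is nonzero by Lemma \ref{lem:Phi}(i). Thus $s\mapsto\Phi(s-\pi i)$ is injective on $(-L,0)$. By periodicity, \eqref{eq:line} would imply $2\tau\in L\Z$, which is false.

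Hence $u\ge0$. Transferring $u/(4A_0)$ to $\Omega$ and applying Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:double}}
\begin{proof}
By Lemma \ref{lem:basic}(i), it suffices to consider the disk with $z=0$, an annulus, and the punctured disk $\D^*$. On the disk, the submean inequality for $e^\varphi$ shows that the maximizer is the constant $-\log\pi$. Annuli are covered by Proposition \ref{prop:annulus}.

For $\D^*$, choose annuli $\Omega_j\ni z$ increasing to $\D^*$. Restricting competitors shows that $M_z^{\Omega_j}(z)\ge M_z^{\D^*}(z)$. By Lemma \ref{lem:basic}(ii), the harmonic functions $M_z^{\Omega_j}$ converge to $M_z^{\D^*}$ in $L^1_{\rm loc}$. So the limit is harmonic.
\end{proof}

\subsection{An Example}
\begin{example}\label{ex:formula}
Every harmonic function on $\{r<|w|<1\}$ has the form $2\gamma\log|w|+\log|g|^2$, with $0<\gamma\le1$ and $g$ holomorphic. Conversely, every function of this form is subharmonic. For fixed $\gamma$, the supremum over $g$ is computed from the orthogonal monomials. Theorem \ref{th:double} therefore gives
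\[
K_0(z)=\frac1{\pi|z|^2}\max_{0<\gamma\le1}\sum_{j\in\Z}\frac{(j+\gamma)|z|^{2(j+\gamma)}}{1-r^{2(j+\gamma)}},
\]
where a term with $j+\gamma=0$ is read as $1/(2\log(1/r))$.

On $\D^*$, only the monomials with $j\ge0$ are integrable. With $y=|z|^2$, the sum becomes $y^\gamma(\gamma(1-y)+y)/(1-y)^2$. It is largest at $\gamma=1/\log(1/y)-y/(1-y)\in(0,1)$, and hence
\[
K_0(z)=\frac{y^{-1/(1-y)}}{\pi e\,(1-y)\log(1/y)}.
\]
\end{example}

\section{An application to the zeros of $p$-minimizers}\label{sec:zeros}

For each $p>0$, let $f_p$ be any $p$-minimizer at $z$. Let $\nu_p$ be the counting measure of its zeros, with multiplicities.

\begin{proposition}\label{prop:zeros}
On every bounded planar domain, $2\pi p\,\nu_p\to\Delta M_z$ in the sense of distributions as $p\to0$.
\end{proposition}

\begin{proof}
The function $\varphi_p=p\log|f_p|+\log K_p(z)$ is subharmonic, and $\int_\Omega e^{\varphi_p}\,dA=1$. Also $\varphi_p(z)=\log K_p(z)\to M_z(z)$. By Lemma \ref{lem:basic}(ii), $\varphi_p\to M_z$ in $L^1_{\rm loc}$. Since $\Delta\varphi_p=2\pi p\,\nu_p$, the result follows.
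\end{proof}

\begin{corollary}
If $\Omega$ is bounded and simply or doubly connected, then $\nu_p(F)=o(1/p)$ for every $z\in\Omega$ and every compact set $F\subset\Omega$. If $\Omega=\Omega_{n,a}$ and $z$ is as in Theorem \ref{th:counter}, then there are a compact set $F\subset\Omega$ and $c_0>0$ such that, for all sufficiently small $p$, every $p$-minimizer at $z$ has at least $c_0/p$ zeros in $F$.
\end{corollary}

\begin{proof}
In the first case $\Delta M_z=0$. Apply Proposition \ref{prop:zeros} to a nonnegative test function equal to $1$ on $F$.

In the second case $\Delta M_z$ is a nonzero positive measure. Choose a test function $0\le\chi\le1$ with $\int\chi\,\Delta M_z=4\pi c_0>0$, and let $F$ be its support. Proposition \ref{prop:zeros} gives $\liminf p\,\nu_p(F)\ge2c_0$ for every choice of minimizers, which proves the assertion.
\end{proof}

\begin{remark}
Theorems \ref{th:counter} and \ref{th:double} determine the finite connectivities for which harmonicity always holds. They do not classify the individual pairs $(\Omega,z)$ of connectivity at least three for which $M_z$ is harmonic.
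\end{remark}

\end{document}
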